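\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{appprp}{Proposition}
\renewcommand{\theappprp}{\Alph{appprp}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prb}{Problem}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cg}{Cg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\HSP}{\mathsf{HSP}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\Uid}{\mathcal U^{\mathrm{id}}}
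\newcommand{\bbF}{\mathbb F}

\begin{document}

\title[Finite generation and similarity]{Finite generation and similarity
inside finitely generated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every subvariety of a finitely generated congruence modular
variety is finitely generated. This was known for congruence distributive
varieties and for varieties with an edge term. It is a special case of a
compactness theorem which holds in the variety generated by an arbitrary finite
algebra $\m A$. If that variety has a difference term, then the theorem applies
to its subdirectly irreducible members with abelian monolith, and each of them is
similar to a member of $\HS(\m A)$. Among idempotent Maltsev conditions,
modularity and the existence of a difference term are exactly what these
conclusions require. We also answer the three questions posed by R.~Willard in
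his study of similarity in varieties with a weak difference term.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Much of the theory of congruence distributive varieties rests on J\'onsson's
Lemma \cite{jonsson}. If such a variety is generated by a finite algebra $\m A$,
then its subdirectly irreducible members lie in $\HS(\m A)$. Consequently it has
only finitely many subvarieties, and each of them is generated by a finite
algebra. The consequence is also true for finite groups \cite{oates-powell} and
finite associative rings \cite{kruse,lvov}. It fails for finite algebras in
general, where a subvariety need not even be finitely generated
\cite{oates-williams}.

Congruence modular varieties are the common setting for J\'onsson's Lemma and
these classical results, and one would like to know how much is true there. The
subdirectly irreducible algebras in a finitely generated modular variety can be
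arbitrarily large, and there can be infinite descending chains of subvarieties
\cite{cross}. Two positive results are known. Freese \cite{freese1983} introduced
\emph{similarity}, a relation coarser than isomorphism, and up to similarity the
subdirectly irreducible members of $\HSP(\m A)$ do come from $\HS(\m A)$; see
\cite[Chapter 10]{freese-mckenzie}. Aichinger and Mayr \cite{aichinger-mayr}
proved that if $\m A$ has an edge term, for example a Maltsev term, then every
subvariety of $\HSP(\m A)$ is finitely generated. An edge term implies
modularity, but there are distributive varieties without one. To our knowledge
the modular case of their theorem has remained open.

Willard \cite{similar} recently extended similarity to varieties with a weak
difference term, a class containing all locally finite Taylor varieties. He asked
whether the finiteness results of the modular theory survive when there is a weak
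difference term, or a difference term. In particular, his Problem~1 asks whether
a finitely generated variety with a weak difference term has only finitely many
similarity classes of subdirectly irreducible algebras with abelian monolith.

In this paper we find the exact range of both finiteness phenomena. Let $\m A$ be
a finite algebra. We prove the following.
\begin{enumerate}
\item
If $\HSP(\m A)$ is congruence modular, then every subvariety of $\HSP(\m A)$ is
finitely generated (Corollary~\ref{cor:modular}).
\item
If $\HSP(\m A)$ has a difference term, then any class of its subdirectly
irreducible members with abelian monolith generates a finitely generated variety
(Corollary~\ref{cor:diff}). Each such member is similar to an algebra in
$\HS(\m A)$ (Theorem~\ref{thm:jonsson}).
\item
Neither hypothesis can be weakened to an idempotent Maltsev condition which
admits further locally finite varieties (Theorem~\ref{thm:sharp}).
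\end{enumerate}

The finite generation statements come from Theorem~\ref{thm:main}, which is
proved in Section~\ref{sec:main} and assumes nothing about $\m A$ except
finiteness. As in \cite{aichinger-mayr}, we use the well quasi-order on words
introduced by Aichinger, Mayr and McKenzie \cite{amm}. Their arguments need an
edge term in order to recover a subpower from its ``forks.'' Our point is that
only \emph{congruences} need to be recovered, and that the modular law is enough
for this. Moreover, it suffices to have the modular law on a single minimal set.
Minimal sets with empty tails have been used in place of modularity before,
notably by Hobby and McKenzie \cite{tct} and Kearnes
\cite{kearnes1995,kearnes-card}. The same invariants give an exact form for the
growth of free algebras (Theorem~\ref{thm:growth}), by a counting argument like
that of Sam and Snowden \cite{sam-snowden}.

Section~\ref{sec:sim} concerns similarity. The counterexamples are built in
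Section~\ref{sec:sharp}; they combine the idea behind Polin's variety
\cite{polin,day-freese} with an encoding of digraph homomorphisms by identities.
They show that Willard's Problem~1 has a negative answer in general. In
Appendix~1 we answer his Problem~3 positively. In Appendix~2 we give a
three-element counterexample to Problem~1 and a counterexample to Problem~2.

\section{Definitions} \label{sec:defs}

We use the notation of \cite{similar}, and take from \cite{tct} the basic notions
of tame congruence theory. A variety is \emph{finitely generated} if it equals
$\HSP(\m A)$ for a finite algebra $\m A$. Signatures may be infinite. If $\delta$
is a completely meet-irreducible congruence, then $\delta^+$ is its upper cover.
We write $(\psi,\tau)\nearrow(\gamma,\delta)$ if $\tau\wedge\gamma=\psi$ and
$\tau\vee\gamma=\delta$.

The \emph{centralizer} $(0:\theta)$ of a congruence $\theta$ consists of the
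pairs $(u,v)$ such that
\begin{equation} \label{eq:cent}
t(u,\tup c)=t(u,\tup d)\iff t(v,\tup c)=t(v,\tup d)
\end{equation}
for every polynomial $t$ and all tuples $\tup c,\tup d$ which are coordinatewise
$\theta$-related. The congruence $\theta$ is \emph{abelian} if
$\theta\leq(0:\theta)$. A \emph{weak difference term} for a variety is an
idempotent ternary term $d$ which is a Maltsev operation on every class of every
abelian congruence of every member. It is a \emph{difference term} if in addition
$d(x,x,y)\approx y$. Having a weak difference term is an idempotent Maltsev
condition \cite[Theorem 4.8]{kearnes-szendrei}. For locally finite varieties it
is equivalent to having a Taylor term, and to having a weak near-unanimity (WNU)
term; see \cite[Theorem 2.5]{similar}.

Let $\alpha\prec\beta$ be congruences of a finite algebra, and let $U$ be an
$(\alpha,\beta)$-minimal set. The \emph{traces} in $U$ are the classes of
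$\beta|_U$ which are not classes of $\alpha|_U$. Their union is the \emph{body}
of $U$, and the rest of $U$ is its \emph{tail}.

\begin{df}
The monolith $\mu$ of a finite subdirectly irreducible algebra is \emph{tailless}
if $(0,\mu)$ has type $\tup 2$, $\tup 3$ or $\tup 4$ and the $(0,\mu)$-minimal
sets have empty tails.
\end{df}

\begin{prp} \label{prp:tailless}
Suppose $\calV$ is a locally finite variety and $\m S\in\calV$ is a finite
subdirectly irreducible algebra with monolith $\mu$. Then $\mu$ is tailless in
each of the following cases.
\begin{enumerate}
\item $\calV$ is congruence modular.
\item $\calV$ has a difference term and $\mu$ is abelian.
\end{enumerate}
\end{prp}

\begin{proof}
A locally finite modular variety omits types $\tup 1$ and $\tup 5$, and all its
minimal sets have empty tails \cite[Theorem 8.5]{tct}. A locally finite variety
with a difference term omits type $\tup 1$, and its minimal sets of type $\tup 2$
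have empty tails \cite{kearnes1995}; see also \cite[Theorem 1.1]{dfv}.
\end{proof}

Suppose $\m S$ is subdirectly irreducible with monolith $\mu$, in a variety with
a weak difference term. If $\mu$ is abelian, then $D(\m S)$ is the difference
algebra for $\mu$ \cite[Definition 4.7]{similar}; otherwise $D(\m S)=\m S$. Two
such algebras are \emph{similar}, written $\m S\sim\m T$, if
$D(\m S)\cong D(\m T)$. We shall need only the following facts.

\begin{prp} \label{prp:willard}
Suppose $\calV$ has a weak difference term $d$, $\m B\in\calV$, and $\theta$ is
an abelian congruence of $\m B$. Let $\m S,\m T\in\calV$ be subdirectly
irreducible with monoliths $\mu,\kappa$.
\begin{enumerate}
\item \label{w:affine}
Each class $e/\theta$ is an abelian group with zero $e$ in which
$d(x,y,z)=x-y+z$. Every polynomial, restricted to a product of $\theta$-classes,
commutes with $d$.
\item \label{w:image}
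$(\theta\vee\delta)/\delta$ is abelian for every $\delta\in\Con(\m B)$.
\item \label{w:trans}
If $\theta$ is minimal, $(a,b),(a',b')\in\theta$ and $a\ne b$, then some unary
polynomial sends $(a,b)$ to $(a',b')$.
\item \label{w:D}
If $\mu$ is abelian, then $D(\m S)\in\calV$ is subdirectly irreducible with
abelian monolith $\varphi$, $D(\m S)/\varphi\cong\m S/(0:\mu)$, and
$\m S\sim D(\m S)$.
\item \label{w:quot}
If $\m S\sim\m T$, then $\m S/(0:\mu)\cong\m T/(0:\kappa)$.
\item \label{w:persp}
If $\gamma,\delta\in\Con(\m B)$ are completely meet-irreducible, and some pair
$\psi\prec\tau$ satisfies $(\psi,\tau)\nearrow(\gamma,\gamma^+)$ and
$(\psi,\tau)\nearrow(\delta,\delta^+)$, then $\m B/\gamma\sim\m B/\delta$.
\end{enumerate}
\end{prp}

\begin{proof}
These are, in order, the following results of \cite{similar}: Proposition~3.4 and
Lemma~3.5; Proposition~3.12; Corollary~3.2; Corollaries~4.8 and~7.8; Lemma~7.6
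with Theorem~7.7; and Theorem~7.7.
\end{proof}

\section{Tools} \label{sec:tools}

We begin with the one consequence of taillessness that we use.

\begin{lm} \label{lm:local}
Suppose $\m B$ is finite and $\m B/\delta$ is subdirectly irreducible with
tailless monolith. Then there is a homomorphism $\rho$ from $\Con(\m B)$ to a
modular lattice such that $\rho(\delta)\ne\rho(\delta^+)$.
\end{lm}

\begin{proof}
Let $U$ be a $(\delta,\delta^+)$-minimal set. Restriction to $U$ is a lattice
homomorphism from $\Con(\m B)$ to $\Con(\m B|_U)$ which separates $\delta$ from
$\delta^+$ \cite[Lemma 2.3, Theorem 2.8]{tct}. The set $U/\delta$ is a minimal
set for the monolith of $\m B/\delta$ \cite[Lemma 2.18]{tct}, and the two covers
have the same type. Since $U/\delta$ has empty tail, every class of
$\delta^+|_U$ meets at least two $\delta$-classes. Thus $U$ is equal to its body.
If the type is $\tup 3$ or $\tup 4$, then $|U|=2$ \cite[Lemma 4.17]{tct}. If it
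is $\tup 2$, then $\m B|_U$ has a Maltsev operation \cite[Lemma 4.20]{tct}. In
either case $\Con(\m B|_U)$ is modular.
\end{proof}

Recall that two comparable elements of a modular lattice are equal if they have
the same meet and the same join with some third element.

\begin{lm} \label{lm:sift}
Suppose $\pi_1,\ldots,\pi_m\in\Con(\m B)$ have meet $0$, and put
$\eta_i=\bigwedge_{j<i}\pi_j$. Suppose $\theta'\leq\theta$ are congruences with
\[
(\theta'\wedge\eta_i)\vee\pi_i=(\theta\wedge\eta_i)\vee\pi_i
\quad\text{for all $i\leq m$}.
\]
Then $\rho(\theta')=\rho(\theta)$ for every homomorphism $\rho$ from
$\Con(\m B)$ to a modular lattice.
\end{lm}

\begin{proof}
We prove $\rho(\theta'\wedge\eta_i)=\rho(\theta\wedge\eta_i)$ by downward
induction on $i$. It holds for $i=m+1$, as $\eta_{m+1}=0$. Suppose it holds for
$i+1$. The elements $\rho(\theta'\wedge\eta_i)\leq\rho(\theta\wedge\eta_i)$ have
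the same meet with $\rho(\pi_i)$, because $\eta_i\wedge\pi_i=\eta_{i+1}$. They
have the same join with $\rho(\pi_i)$ by hypothesis. Hence they are equal. Since
$\eta_1=1$, the case $i=1$ is the lemma.
\end{proof}

Next we recall an ordering of words. Fix a finite linearly ordered set $A$. A
\emph{word} is an element of $A^n$ for some $n\geq1$, and words of equal length
are compared lexicographically by $<$. A surjection $h:[n]\to[m]$ is
\emph{ordered} if $\min h^{-1}(1)<\cdots<\min h^{-1}(m)$. For $\tup a\in A^m$ let
$\tup ah=(a_{h(1)},\ldots,a_{h(n)})$. We write $\tup a\sqsubseteq\tup b$ if
$\tup b=\tup ah$ for some ordered surjection $h$. This is a quasi-order. An
\emph{up-set} is a set of words closed upward under $\sqsubseteq$.

The next lemma is essentially from \cite{amm}; see also \cite{sam-snowden}. We
include the short proof.

\begin{lm} \label{lm:words}
\begin{enumerate}
\item \label{words:lex}
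If $h:[n]\to[m]$ is an ordered surjection and $\tup c<\tup a$ in $A^m$, then
$\tup ch<\tup ah$.
\item \label{words:wqo}
$\sqsubseteq$ is a well quasi-order. Hence every up-set is generated by finitely
many words, and every ascending chain of up-sets is eventually constant.
\end{enumerate}
\end{lm}

\begin{proof}
\eqref{words:lex} If $\tup c$ and $\tup a$ first differ at $i$, then $\tup ch$
and $\tup ah$ first differ at $\min h^{-1}(i)$, where their entries are $c_i$ and
$a_i$.

\eqref{words:wqo} Given an infinite sequence of words, we may assume that they
all use the same set of letters. Replace the $i$th letter $a_i$ of each word by
the pair $(a_i,\{a_1,\ldots,a_{i-1}\})$. By Higman's Lemma \cite{higman}, there
are a word $\tup a\in A^m$, a later word $\tup b\in A^n$, and an increasing map
$\iota:[m]\to[n]$ which matches these pairs. If $i$ is the first position of a
letter in $\tup a$, it follows that $\iota(i)$ is its first position in $\tup b$.
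Define $h(\iota(i))=i$. For $j$ outside the range of $\iota$, let $h(j)$ be the
first position of $b_j$ in $\tup a$; then $\iota(h(j))<j$. Thus
$\min h^{-1}(i)=\iota(i)$ for all $i$, and $\tup b=\tup ah$.
\end{proof}

Call a function of $n$ an \emph{exponential polynomial of order $k$} if, for all
large $n$, it equals $\sum_{j=1}^k p_j(n)j^n$ for some fixed polynomials $p_j$.

\begin{lm} \label{lm:count}
If $Y$ is a Boolean combination of up-sets, then $|Y\cap A^n|$ is an exponential
polynomial of order $|A|$.
\end{lm}

\begin{proof}
The up-set generated by $\tup a\in A^m$ is the language
$a_1\Sigma_1^*a_2\Sigma_2^*\cdots a_m\Sigma_m^*$, where
$\Sigma_i=\{a_1,\ldots,a_i\}$. Consider the automaton with states $0,\ldots,m$
and a dead state, which starts at $0$ and accepts at $m$. In state $i$ it moves
to $i+1$ on reading $a_{i+1}$, stays at $i$ on reading any other letter of
$\Sigma_i$, and dies otherwise. Since the sets $\Sigma_i$ increase, it recognizes
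this language. Its only cycles are loops, and products of automata inherit this
property. So by Lemma~\ref{lm:words}\eqref{words:wqo}, $Y$ is recognized by a
deterministic automaton whose only cycles are loops. The matrix counting its
transitions is triangular for a suitable order of the states, with diagonal
entries in $\{0,\ldots,|A|\}$. The number $|Y\cap A^n|$ is a sum of entries of
the $n$th power of this matrix.
\end{proof}

Our last tool reduces questions about infinite algebras to finite ones.

\begin{lm} \label{lm:section}
Suppose $\calV$ is a locally finite variety with a weak difference term,
$\m S\in\calV$ is subdirectly irreducible with abelian monolith $\mu$, and
$X\subseteq S$ is finite. There are a finite subalgebra $\m B\leq\m S$ containing
$X$ and $\delta\in\Con(\m B)$ such that:
\begin{enumerate}
\item $\m B/\delta$ is subdirectly irreducible with abelian monolith $\mu_0$.
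\item Distinct elements of $X$ have distinct images in $\m B/\delta$.
\item If $u,v\in X$ and $(u,v)\notin(0:\mu)$, then
$(u/\delta,v/\delta)\notin(0:\mu_0)$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $(a,b)\in\mu$ with $a\ne b$. For each $(u,v)\in X^2\setminus(0:\mu)$ choose a
failure of \eqref{eq:cent}. Let $X'$ consist of $X$, $a$, $b$, and all the
parameters, arguments and values occurring in these failures. Since $\mu$ is the
monolith, we can choose a finitely generated, hence finite, subalgebra
$\m B\supseteq X'$ so large that
\begin{itemize}
\item $(a,b)\in\cg^{\m B}(x,y)$ for all distinct $x,y\in X'$;
\item $(x,y)\in\cg^{\m B}(a,b)$ for all $\mu$-related $x,y\in X'$.
\end{itemize}
Let $\delta$ be maximal among the congruences of $\m B$ omitting $(a,b)$. Then
$\m B/\delta$ is subdirectly irreducible with monolith
$\mu_0=(\cg^{\m B}(a,b)\vee\delta)/\delta$, which is abelian by
Proposition~\ref{prp:willard}\eqref{w:image}. The quotient map is injective on
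$X'$ and sends $\mu$-related elements of $X'$ to $\mu_0$-related elements. Hence
the chosen failures of \eqref{eq:cent} persist in $\m B/\delta$.
\end{proof}

\section{Finite generation} \label{sec:main}

Throughout this section $\m A$ is a finite algebra, and its universe is linearly
ordered. Let $\m F_n\leq\m A^{A^n}$ be the algebra of $n$-ary term operations of
$\m A$, which is free in $\HSP(\m A)$. For $\tup a\in A^n$, let $\m A_{\tup a}$
be the subalgebra generated by the entries of $\tup a$. Let $\pi_{\tup a}$ be the
kernel of the evaluation map from $\m F_n$ onto $\m A_{\tup a}$, and let
$\eta_{\tup a}=\bigwedge_{\tup c<\tup a}\pi_{\tup c}$.

If $\calW$ is a subvariety of $\HSP(\m A)$, let $\theta_\calW\in\Con(\m F_n)$
consist of the pairs $(s,t)$ such that $\calW$ satisfies $s\approx t$. Thus
$\m F_n/\delta\in\calW$ if and only if $\theta_\calW\leq\delta$.

\begin{df}
For a word $\tup a$, let $\Phi_\calW(\tup a)$ be the congruence of
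$\m A_{\tup a}$ which corresponds to
$(\theta_\calW\wedge\eta_{\tup a})\vee\pi_{\tup a}$. Equivalently, it is
generated by the pairs $(s(\tup a),t(\tup a))$ where $s\approx t$ holds in
$\calW$ and $s(\tup c)=t(\tup c)$ for all $\tup c<\tup a$.
\end{df}

\begin{lm} \label{lm:mono}
For every $R\subseteq A^2$, the set
$Y_\calW(R)=\{\tup a:\Phi_\calW(\tup a)\subseteq R\}$ is an up-set. If
$\calW\subseteq\calW'$, then $Y_\calW(R)\subseteq Y_{\calW'}(R)$.
\end{lm}

\begin{proof}
Let $\tup b=\tup ah$, where $h:[n]\to[m]$ is an ordered surjection. The two words
use the same letters, so $\m A_{\tup a}=\m A_{\tup b}$. Suppose
$(s,t)\in\theta_\calW\wedge\eta_{\tup b}$. Define $s'(\tup x)=s(\tup xh)$ and
$t'(\tup x)=t(\tup xh)$. Then $\calW$ satisfies $s'\approx t'$, and
$(s',t')\in\eta_{\tup a}$ by Lemma~\ref{lm:words}\eqref{words:lex}. Therefore
\[
(s(\tup b),t(\tup b))=(s'(\tup a),t'(\tup a))\in\Phi_\calW(\tup a).
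\]
This proves $\Phi_\calW(\tup b)\subseteq\Phi_\calW(\tup a)$, and hence the first
claim. The second holds because $\theta_{\calW'}\leq\theta_\calW$.
\end{proof}

We can now prove the compactness theorem.

\begin{thm} \label{thm:main}
Suppose $\m A$ is a finite algebra and $\calK$ is a class of finite subdirectly
irreducible members of $\HSP(\m A)$ with tailless monoliths. Then
$\HSP(\calK)=\HSP(\calK_0)$ for some finite subset $\calK_0\subseteq\calK$.
\end{thm}

\begin{proof}
Suppose not. Then there are $\m S_1,\m S_2,\ldots\in\calK$ such that, letting
$\calW_k=\HSP(\m S_1,\ldots,\m S_k)$, we have $\m S_{k+1}\notin\calW_k$ for all
$k$. For each of the finitely many sets $R\subseteq A^2$, the up-sets
$Y_{\calW_k}(R)$ form an ascending chain by Lemma~\ref{lm:mono}. By
Lemma~\ref{lm:words}\eqref{words:wqo} there is $k$ such that
$Y_{\calW_k}(R)=Y_{\calW_{k+1}}(R)$ for every $R$. It follows that
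\begin{equation} \label{eq:stable}
\Phi_{\calW_k}(\tup a)=\Phi_{\calW_{k+1}}(\tup a)
\quad\text{for every word $\tup a$.}
\end{equation}

Write $\m S_{k+1}\cong\m F_n/\delta$. In $\Con(\m F_n)$ let
$\theta=\theta_{\calW_k}$ and $\theta'=\theta_{\calW_{k+1}}$. Then
$\theta'\leq\theta$ and $\theta'\leq\delta$, while $\theta\nleq\delta$. Let
$\rho$ be given by Lemma~\ref{lm:local} for $\m F_n$ and $\delta$. By
\eqref{eq:stable}, Lemma~\ref{lm:sift} applies to the congruences $\pi_{\tup a}$
($\tup a\in A^n$) listed in lexicographic order. It gives
$\rho(\theta)=\rho(\theta')$. Since $\delta^+\leq\delta\vee\theta$, we get
\[
\rho(\delta^+)\leq\rho(\delta)\vee\rho(\theta)
=\rho(\delta)\vee\rho(\theta')=\rho(\delta),
\]
which contradicts the choice of $\rho$.
\end{proof}

\begin{cor} \label{cor:modular}
Suppose $\calV$ is a finitely generated congruence modular variety.
\begin{enumerate}
\item \label{mod:fg}
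Every subvariety of $\calV$ is finitely generated.
\item \label{mod:acc}
The subvarieties of $\calV$ satisfy the ascending chain condition, and there are
at most countably many of them.
\item \label{mod:dcc}
If the subvarieties satisfy the descending chain condition, for example if they
are all finitely based, then there are only finitely many of them.
\end{enumerate}
\end{cor}

\begin{proof}
A locally finite variety is generated by its finite subdirectly irreducible
members. In $\calV$ these have tailless monoliths by
Proposition~\ref{prp:tailless}, so Theorem~\ref{thm:main} gives \eqref{mod:fg}.
Applied to the finite subdirectly irreducible algebras in the union of a chain,
it gives the ascending chain condition. By \eqref{mod:fg}, each subvariety is
generated by a quotient of one of the finite algebras $\m F_n$. This completes
the proof of \eqref{mod:acc}.

For \eqref{mod:dcc}, let $\calW$ be a subvariety, generated by an $n$-generated
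algebra. Every proper subvariety of $\calW$ satisfies an $n$-variable identity
which fails in $\calW$. As $\m F_n$ is finite, there are finitely many proper
subvarieties of $\calW$ such that every proper subvariety is contained in one of
them. If $\calW$ has infinitely many subvarieties, then so does one of these.
Repeating the argument produces an infinite descending chain.
\end{proof}

\begin{cor} \label{cor:diff}
Suppose $\calV$ is a finitely generated variety with a difference term. Every
class of subdirectly irreducible members of $\calV$ with abelian monolith, finite
or not, generates a finitely generated variety. Hence every subvariety of $\calV$
is generated by one finite algebra together with its subdirectly irreducible
members with nonabelian monolith.
\end{cor}

\begin{proof}
Let $\calK$ be such a class, and let $\calK'$ consist of the finite subdirectly
irreducible members of $\HS(\calK)$ with abelian monolith. Suppose an identity
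fails in $\m S\in\calK$. Applying Lemma~\ref{lm:section} to the arguments and the
two values of a failure, we see that it fails in a member of $\calK'$. Thus
$\HSP(\calK)=\HSP(\calK')$. Now use Proposition~\ref{prp:tailless} and
Theorem~\ref{thm:main}.
\end{proof}

The congruences $\Phi_\calW(\tup a)$ also measure the free algebras. For
nilpotent groups, the second statement below goes back to Higman
\cite{higman-free}.

\begin{thm} \label{thm:growth}
Suppose $\HSP(\m A)$ is congruence modular. Then the height of $\Con(\m F_n)$ is
an exponential polynomial of order $|A|$.

Suppose moreover that $\m A$ has a Maltsev term, and that each congruence of each
subalgebra of $\m A$ has classes of equal size, as is the case for groups, rings
and loops. Then for each prime $p$, the exponent of $p$ in $|F_n|$ is an
exponential polynomial of order $|A|$.
\end{thm}

\begin{proof}
Let $\Phi=\Phi_\calW$ for the trivial variety $\calW$, so that $\Phi(\tup a)$
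corresponds to $\eta_{\tup a}\vee\pi_{\tup a}$. By Lemmas~\ref{lm:mono}
and~\ref{lm:count}, for each $R\subseteq A^2$ the number of $\tup a\in A^n$ with
$\Phi(\tup a)=R$ is an exponential polynomial of order $|A|$. Note that
$\Phi(\tup a)$ determines $\m A_{\tup a}$.

The intervals $I[\eta_{\tup a}\wedge\pi_{\tup a},\eta_{\tup a}]$, for
$\tup a\in A^n$, are the consecutive steps of a chain from $1$ to $0$ in
$\Con(\m F_n)$. By modularity, the step indexed by $\tup a$ is isomorphic to the
interval $I[0,\Phi(\tup a)]$ in $\Con(\m A_{\tup a})$. Adding the heights proves
the first claim.

Under the further hypotheses, let $w(\tup a)$ be the common size of the classes
of $\Phi(\tup a)$. Since congruences permute, evaluation at $\tup a$ maps each
$\eta_{\tup a}$-class onto a $\Phi(\tup a)$-class. So each $\eta_{\tup a}$-class
splits into exactly $w(\tup a)$ classes of $\eta_{\tup a}\wedge\pi_{\tup a}$.
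Hence $|F_n|=\prod_{\tup a\in A^n}w(\tup a)$, which proves the second claim.
\end{proof}

\section{Similarity} \label{sec:sim}

We first show that one part of the modular theory needs only a weak difference
term: the classes of abelian monoliths are bounded in size.

\begin{thm} \label{thm:classes}
Suppose $\m A$ is finite and $\HSP(\m A)$ has a weak difference term. Let
$N=\lcm(1,2,\ldots,|A|)$. If $\theta$ is an abelian minimal congruence of an
algebra $\m B\in\HSP(\m A)$, and $C$ is a $\theta$-class with more than one
element, then $C$ is finite and $|C|-1$ divides $N$.
\end{thm}

\begin{proof}
Every self-map $f$ of $A$ satisfies $f^{2N}=f^N$. For the unary polynomials
obtained from a given term, this equation is an identity of $\m A$. Hence it
holds for all unary polynomials of $\m B$.

Fix $e\in C$, and let $R$ be the set of restrictions to $C$ of the unary
polynomials of $\m B$ which fix $e$. By
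Proposition~\ref{prp:willard}\eqref{w:affine} and~\eqref{w:trans}, $R$ is a ring
of endomorphisms of the group $C$, and $C$ is a simple $R$-module. Let $K$ be the
division ring $\End_R(C)$. By the Jacobson density theorem, every $K$-linear
endomorphism of a finite-dimensional subspace of $C$ is induced by a member of
$R$. Therefore every automorphism of such a subspace has order dividing $N$.

Taking a subspace of dimension one, we see that $K$ satisfies $x^{N+1}=x$. By
Jacobson's commutativity theorem $K$ is a field, and it must be finite, say of
order $q$. A space of dimension $k$ over $K$ has an automorphism of order
$q^k-1$. Thus $q^k-1$ divides $N$ for every finite $k$ with
$1\leq k\leq\dim_KC$, and the theorem follows.
\end{proof}

Here is the analogue of J\'onsson's Lemma. In the modular case it is the theorem
of Freese and McKenzie recalled in Section~\ref{sec:intro}.

\begin{thm} \label{thm:jonsson}
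Suppose $\m A$ is finite, $\HSP(\m A)$ has a weak difference term, and
$\m S\in\HSP(\m A)$ is subdirectly irreducible with monolith $\mu$. Then $\m S$
is similar to a subdirectly irreducible member of $\HS(\m A)$ in each of the
following cases.
\begin{enumerate}
\item \label{jon:fin} $\m S$ is finite and $\mu$ is tailless.
\item \label{jon:diff} $\HSP(\m A)$ has a difference term and $\mu$ is abelian.
\end{enumerate}
In particular, a finitely generated variety with a difference term has only
finitely many similarity classes of subdirectly irreducible algebras with abelian
monolith.
\end{thm}

\begin{proof}
\eqref{jon:fin} Write $\m S\cong\m B/\delta$ with $\m B\leq\m A^m$, and let
$\rho$ be given by Lemma~\ref{lm:local}. Let $\pi_1,\ldots,\pi_m$ be the
projection kernels, and put $\eta_i=\bigwedge_{j<i}\pi_j$. As $\eta_1=1$ and
$\eta_{m+1}=0$, there is $i$ with
\[
\delta^+\wedge\eta_i\nleq\delta
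\quad\text{and}\quad
\delta^+\wedge\eta_{i+1}\leq\delta.
\]
Let $\psi=\delta\wedge\eta_i$, and choose $\tau$ with
$\psi\prec\tau\leq\delta^+\wedge\eta_i$. Then $\tau\nleq\delta$, so
$(\psi,\tau)\nearrow(\delta,\delta^+)$. Since $\rho$ separates
$\delta=\delta\vee\psi$ from $\delta^+=\delta\vee\tau$, it separates $\psi$ from
$\tau$.

We have $\tau\wedge\pi_i\leq\delta^+\wedge\eta_{i+1}\leq\psi$, so $\psi$ and
$\tau$ have the same meet with $\pi_i$. If they also had the same join with
$\pi_i$, then modularity would give $\rho(\psi)=\rho(\tau)$. Hence
$\tau\nleq\psi\vee\pi_i$. Choose $\gamma\geq\psi\vee\pi_i$ maximal subject to
$\tau\nleq\gamma$. Then $\gamma$ is completely meet-irreducible and
$(\psi,\tau)\nearrow(\gamma,\gamma^+)$. By
Proposition~\ref{prp:willard}\eqref{w:persp} we have $\m S\sim\m B/\gamma$, and
$\m B/\gamma\in\HS(\m A)$ because $\gamma\geq\pi_i$.

\eqref{jon:diff} If $\m S$ is finite, this follows from \eqref{jon:fin} and
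Proposition~\ref{prp:tailless}. In that case $(0:\mu)$ has at most $|A|$ classes,
by Proposition~\ref{prp:willard}\eqref{w:quot}. The same bound then holds for
infinite $\m S$, since otherwise we could apply Lemma~\ref{lm:section} to
representatives of $|A|+1$ classes. By Proposition~\ref{prp:willard}\eqref{w:D},
the monolith of $D(\m S)$ has finitely many classes, and these are finite by
Theorem~\ref{thm:classes}. So $D(\m S)$ is a finite subdirectly irreducible
member of $\HSP(\m A)$ with abelian monolith. It is similar both to $\m S$ and,
by the finite case, to a member of $\HS(\m A)$.
\end{proof}

\section{Necessity of the hypotheses} \label{sec:sharp}

This section is devoted to the proof of the following theorem.

\begin{thm} \label{thm:sharp}
Suppose $\calU$ is a locally finite variety which is not congruence modular.
There is a finite algebra $\m A$ with the following properties.
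\begin{enumerate}
\item \label{sharp:mal}
$\HSP(\m A)$ satisfies every idempotent Maltsev condition satisfied by $\calU$.
\item \label{sharp:ind}
$\HSP(\m A)$ contains an infinite set of finite algebras, none of which lies in
the variety generated by the others. Hence it has at least $2^{\aleph_0}$
subvarieties, and not all of them are finitely generated.
\end{enumerate}
If $\calU$ has a weak difference term but no difference term, then $\m A$ can be
chosen so that in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item \label{sharp:ab}
The algebras in \eqref{sharp:ind} are subdirectly irreducible with abelian
monolith, and $\HSP(\m A)$ contains a proper class of pairwise dissimilar
subdirectly irreducible algebras with abelian monolith.
\end{enumerate}
\end{thm}

Let $\Uid$ be the variety generated by the members of $\calU$ when the idempotent
terms of $\calU$ are taken as the basic operations. Let $\m F$ be the free
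algebra in $\Uid$ on two generators, which we call $0$ and $1$. It is finite.

Suppose $\m C\in\Uid$ is generated by $c_0$ and $c_1$. Let $\gamma$ be the
congruence of $\m F\times\m C$ generated by $((0,c_0),(0,c_1))$. Elements related
by $\gamma$ have the same first coordinate. For $b\in F$ define
\[
\gamma_b=\{(c,c')\in C^2:((b,c),(b,c'))\in\gamma\}.
\]
By idempotence $\gamma_b$ is a congruence of $\m C$, and its classes are
subuniverses. In particular $\gamma_0=C^2$.

The first part of the next lemma is a known test for modularity; see
\cite{freese-valeriote} and the ``pentagons'' of \cite{bcv}.

\begin{lm} \label{lm:gate}
We have $(c_0,c_1)\notin\gamma_1$ in each of the following cases.
\begin{enumerate}
\item \label{gate:mod}
$\calU$ is not congruence modular, $\m C=\m F$, and $(c_0,c_1)=(0,1)$.
\item \label{gate:diff}
$\calU$ has a weak difference term but no difference term, $\m C$ is the largest
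abelian quotient of $\m F$, and $c_0,c_1$ are the images of $0,1$.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose $(c_0,c_1)\in\gamma_1$. Then $(1,c_0)$ and $(1,c_1)$ are joined by a
chain whose links are images of $\{(0,c_0),(0,c_1)\}$ under unary polynomials of
$\m F\times\m C$. Every member of the chain has first coordinate $1$.

\eqref{gate:mod} By idempotence, $\m F^2$ is generated by $(0,0)$, $(0,1)$,
$(1,0)$ and $(1,1)$. Writing the polynomials with these four parameters, we
obtain terms $t_1,\ldots,t_k$ and binary terms $u_0=x,u_1,\ldots,u_k=y$ such
that, in $\calU$,
\begin{gather*}
t_j(x,x,x,y,y)=y,\\
\{t_j(x,x,y,x,y),\,t_j(y,x,y,x,y)\}=\{u_{j-1}(x,y),\,u_j(x,y)\}.
\end{gather*}
We verify the Shifting Lemma in $\calU$. This implies modularity \cite{gumm}, and
so gives a contradiction. Suppose $\alpha\wedge\beta\leq\delta$, and
\[
(a_1,a_2),(a_3,a_4)\in\alpha,\quad
(a_1,a_3),(a_2,a_4)\in\beta,\quad
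(a_1,a_2)\in\delta.
\]
We must show $(a_3,a_4)\in\delta$. The two elements
$t_j(a_1,a_1,a_2,a_3,a_4)$ and $t_j(a_2,a_1,a_2,a_3,a_4)$ are $\delta$-related,
and both lie in $a_3/\alpha$. Modulo $\beta$ they are $u_{j-1}(a_1,a_2)$ and
$u_j(a_1,a_2)$, in some order. Modulo $\beta$ we also have $a_3=u_0(a_1,a_2)$ and
$a_4=u_k(a_1,a_2)$. Any two $\beta$-related elements of $a_3/\alpha$ are
$\delta$-related. Hence $(a_3,a_4)\in\delta$.

\eqref{gate:diff} The variety $\Uid$ has a weak difference term $d$. Regard $C$
as a group with zero $c_0$, by Proposition~\ref{prp:willard}\eqref{w:affine}. Let
$T$ be the set of ternary terms $t$ for which $\Uid$ satisfies
$t(x,x,y)\approx y$, and let
\[
J=\{t(c_1,c_0,c_0):t\in T\}.
\]
The set $T$ contains the third projection and is closed under applying $d$. Hence
$J$ is a subgroup of $C$.

Consider one link of the chain. It is given by a term $s$ and parameters
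$(b_i(0,1),e_i)$, where the $b_i$ are binary terms and
$s(0,b_1(0,1),\ldots,b_r(0,1))=1$. Thus
\[
t(w,x,y):=s(w,b_1(x,y),\ldots,b_r(x,y))
\]
belongs to $T$. Since $s$ commutes with $d$ on $C$, the second coordinates of the
two ends of the link differ by
\[
s(c_1,\tup e)-s(c_0,\tup e)=s(c_1,c_0,\ldots,c_0)=t(c_1,c_0,c_0)\in J.
\]
Adding along the chain gives $c_1\in J$. So some $t\in T$ satisfies
$t(c_1,c_0,c_0)=c_1$. By the choice of $\m C$, the identity $t(x,y,y)\approx x$
holds in every abelian member of $\Uid$. Each class of an abelian congruence of a
member of $\calU$ is such an algebra. Therefore $t$ is a difference term for
$\calU$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\m C$ as in Lemma~\ref{lm:gate}, using the second case when it applies.

\medskip\noindent\textsc{The algebras.}
Let $G$ be a digraph with at least one edge and no isolated vertex. Let $X$ be
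the disjoint union of its set of vertices and its set of edges. We identify each
subset of $X$ with its characteristic function, which lies in
$\{0,1\}^X\subseteq F^X$. For $q\in F^X$ put $[q]=\{x\in X:q(x)=1\}$. Let
$\m P_G$ be the expansion of $\m F^X\times\m C$ by the operations
\begin{align*}
(q,c)\sqcap(q',c')&=([q]\cap[q'],\,c'),\\
\neg(q,c)&=(X\setminus[q],\,c_0),\\
\mathsf s(q,c)&=(\{\text{edges whose source is in $[q]$}\},\,c_0),\\
\mathsf t(q,c)&=(\{\text{edges whose target is in $[q]$}\},\,c_0).
\end{align*}
Let $\m A$ be the algebra $\m P_G$ for the digraph with two vertices and one edge
between them. It is finite, and it satisfies \eqref{sharp:mal} because it expands
a member of $\Uid$. For any $G$, restriction to an edge and its two ends is a
homomorphism $\m P_G\to\m A$, and these homomorphisms separate points. Thus
$\m P_G\in\HSP(\m A)$.

Let $\Gamma$ relate $(q,c)$ to $(q',c')$ when $q=q'$ and
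$(c,c')\in\bigvee_{x\in X}\gamma_{q(x)}$. Since $\gamma_0=C^2$ and
$(c_0,c_1)\notin\gamma_1$, we have
\begin{equation} \label{eq:gate}
((Y,c_0),(Y,c_1))\in\Gamma\iff Y\ne X
\quad\text{for $Y\subseteq X$.}
\end{equation}
Indeed, when $Y\ne X$ all elements with first coordinate $Y$ are
$\Gamma$-related.

We claim that $\Gamma\in\Con(\m P_G)$. For each $x\in X$, the conditions $q=q'$
and $(c,c')\in\gamma_{q(x)}$ define a congruence of $\m F^X\times\m C$, and
$\Gamma$ is the join of these congruences. The operations $\neg$, $\mathsf s$,
$\mathsf t$ ignore the $C$-coordinate of their argument, and $\sqcap$ ignores
that of its first argument. Finally, suppose $(q',c')$ and $(q',c'')$ are
$\Gamma$-related. Either $[q]\cap[q']\ne X$, or else $[q]\cap[q']=q'=X$. In both
cases $(q,c)\sqcap(q',c')$ and $(q,c)\sqcap(q',c'')$ are $\Gamma$-related. This
proves the claim.

By \eqref{eq:gate} we can choose a congruence $\delta\geq\Gamma$ which is maximal
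subject to omitting $((X,c_0),(X,c_1))$. Let $\m S_G=\m P_G/\delta$. It is
subdirectly irreducible, and its monolith $\mu$ is generated by the image of this
pair.

\medskip\noindent\textsc{The identities.}
Write $x\sqcup y$ for $\neg(\neg x\sqcap\neg y)$. For a prime $p$, let $Z_p$ be
the directed cycle on $\mathbb Z/p$. Let $T_p(z_0,\ldots,z_{p-1})$ be the
$\sqcap$-product, in any order, of the term $z_0\sqcup\cdots\sqcup z_{p-1}$ and
all the terms
\[
\neg(\mathsf s(z_i)\sqcap\mathsf t(z_j))
\quad\text{with $j\not\equiv i+1\pmod p$.}
\]
Evaluate $T_p$ in $\m P_G$ at elements $z_i=(q_i,e_i)$. The first coordinate of
the value is a subset of $X$. It equals $X$ exactly when the sets $[q_i]$ cover
$X$, and no edge leads from $[q_i]$ to $[q_j]$ unless $j\equiv i+1$. Such $q_i$
exist if and only if there is a digraph homomorphism $G\to Z_p$.

Now consider the identity
\[
\varepsilon_p:\qquad
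T_p(\tup z)\sqcap y\approx T_p(\tup z)\sqcap\neg\neg y.
\]
Its two sides always have the same first coordinate. If there is no homomorphism
$G\to Z_p$, then this coordinate is a proper subset of $X$, and so
$\varepsilon_p$ holds in $\m S_G$. If there is one, choose $\tup z$ so that
$T_p(\tup z)$ has first coordinate $X$, and let $y=(X,c_1)$. The two sides are
then $(X,c_1)$ and $(X,c_0)$, and so $\varepsilon_p$ fails in $\m S_G$.

For primes $p$ and $\ell$, there is a homomorphism $Z_\ell\to Z_p$ if and only if
$\ell=p$. Thus $\m S_{Z_\ell}$ satisfies $\varepsilon_p$ if and only if
$\ell\ne p$. Distinct sets of these algebras therefore generate distinct
varieties. The variety generated by all of them is not finitely generated, since
each of its finite members lies in the variety generated by finitely many of
them. This proves \eqref{sharp:ind}.

\medskip\noindent\textsc{The abelian case.}
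Suppose we are in the second case of Lemma~\ref{lm:gate}. Then $\HSP(\m A)$ has a
weak difference term by \eqref{sharp:mal}. The algebra $\m P_G$ is the direct
product of an algebra on $F^X$ and an algebra on $C$. The latter is abelian,
being $\m C$ expanded by a projection and constant operations. Hence the kernel
of the projection onto $F^X$ is abelian. This kernel contains
$((X,c_0),(X,c_1))$, so $\mu$ is abelian by
Proposition~\ref{prp:willard}\eqref{w:image}.

Let $Y,Z$ be distinct subsets of $X$, put $u=(Y,c_0)$ and $v=(Z,c_0)$, and define
\[
f(w)=\neg(w\sqcap\neg u)\sqcap\neg(\neg w\sqcap u).
\]
The first coordinate of $f(u)$ is $X$, while that of $f(v)$ is a proper subset of
$X$. So, modulo $\delta$, the map $y\mapsto f(v)\sqcap y$ identifies $(X,c_0)$
with $(X,c_1)$, while $y\mapsto f(u)\sqcap y$ does not. By \eqref{eq:cent},
$(u/\delta,v/\delta)\notin(0:\mu)$. Thus $\m S_G/(0:\mu)$ has at least $2^{|X|}$
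elements. As $G$ may have any cardinality, \eqref{sharp:ab} follows from
Proposition~\ref{prp:willard}\eqref{w:quot}.
\end{proof}

The algebra $\m A$ has infinite signature only because we kept every idempotent
term of $\calU$. To satisfy one given Maltsev condition, finitely many of them
suffice, together with those witnessing a weak difference term in case
\eqref{sharp:ab}. The proof applies unchanged to the resulting reducts of the
algebras $\m P_G$.

\section{Conclusion and questions} \label{sec:conclu}

Corollary~\ref{cor:modular} and Theorem~\ref{thm:sharp} show that an idempotent
Maltsev condition forces all subvarieties of finitely generated varieties to be
finitely generated if and only if it implies modularity for locally finite
varieties. Similarly, suppose a condition implies a weak difference term. Then it
forces finitely generated varieties to have finitely many similarity classes with
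abelian monolith if and only if it implies a difference term for locally finite
varieties. By Theorem~\ref{thm:classes}, when there are infinitely many such
classes, the classes of the monoliths remain bounded. It is the index of the
centralizer which grows.

The proof of Theorem~\ref{thm:main} is not effective, which suggests the
following question.

\begin{prb}
Is there an algorithm which, given a finite algebra $\m A$ of finite signature in
a congruence modular variety and a finite set of identities, finds a finite
algebra generating the subvariety of $\HSP(\m A)$ which they define?
\end{prb}

Theorem~\ref{thm:sharp} concerns Maltsev conditions. It does not say that each
individual variety without a difference term has infinitely many similarity
classes.

\begin{prb}
Is it decidable whether the variety generated by a finite Taylor algebra has only
finitely many similarity classes of subdirectly irreducible algebras with abelian
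monolith?
\end{prb}

\section*{Appendix 1: One finite field}

Let $\theta$ be an abelian minimal congruence of a finite algebra $\m A$ in a
variety with a weak difference term $d$. Willard associates to $\theta$ a
division ring $\bbF_\theta$. Tame congruence theory associates to it a finite
field $\bbF$, over which the algebra induced on a $(0,\theta)$-trace is
polynomially equivalent to a one-dimensional vector space. Problem~3 of
\cite{similar} asks whether the two agree.

\begin{appprp}
$\bbF\cong\bbF_\theta$.
\end{appprp}

\begin{proof}
Let $g$ be an idempotent unary polynomial whose range $U$ is a
$(0,\theta)$-minimal set. List the $\theta$-classes as $C_1,\ldots,C_k$ so that
$N=U\cap C_1$ is a trace. Choose $e_i\in C_i$, with $e_1\in N$. Let $\calR$ be
the ring of $k\times k$ matrices whose $(i,j)$ entry is the restriction to $C_j$
of a unary polynomial sending $e_j$ to $e_i$. By \cite[Appendix 1]{similar}, the
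direct sum of the groups $C_i$ is a faithful simple $\calR$-module whose
endomorphism ring is isomorphic to $\bbF_\theta$. As the module is finite,
$\bbF_\theta$ is a finite field and $\calR$ is a full matrix ring over it.

Let $\epsilon\in\calR$ have $g|_{C_1}$ in position $(1,1)$ and zeros elsewhere.
This is a nonzero idempotent, so $\epsilon\calR\epsilon$ is isomorphic to the
ring of $r\times r$ matrices over $\bbF_\theta$ for some $r\geq1$. Since
$g(C_1)=N$, restriction to $N$ identifies $\epsilon\calR\epsilon$ with the set of
unary polynomials of $\m A|_N$ which fix $e_1$. The set $N$ is a subgroup of
$C_1$. Thus $d|_N$ is a Maltsev polynomial of the vector space on $N$, and so it
is $x-y+z$ in that space. Taking $e_1$ as the zero vector, we find that
$\epsilon\calR\epsilon$ is the ring of scalar multiplications, which is $\bbF$.
It is commutative, so $r=1$.
\end{proof}

\section*{Appendix 2: Examples}

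We first give a small counterexample to Problem~1 of \cite{similar}.

\begin{exmp} \label{ex:three}
Let $\m M=(\{0,1,-1\},\cdot,\neg)$, with the usual multiplication, $\neg0=1$, and
$\neg1=\neg(-1)=0$. The term $xyz$ is a WNU term. Once it is specified which
variables are $0$, every term is either constantly $0$ or a monomial in the other
variables. Hence the congruence identifying $1$ with $-1$ is abelian.

Let $X$ be a set and fix $x_0\in X$. Identify two elements of $\m M^X$ if they
have the same support, and either this support is not $X$ or they agree at $x_0$.
This is a congruence. The quotient $\m S_X$ consists of the proper subsets of $X$
and two elements $X^+,X^-$. The congruence $\mu$ which identifies only $X^+$ and
$X^-$ is abelian, by Proposition~\ref{prp:willard}\eqref{w:image}.

Suppose $(u,v)\notin\mu$, and let
$f(w)=\neg(w\cdot\neg u)\cdot\neg(\neg w\cdot u)$. Then $f(u)=X^+$, while $f(v)$
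is a proper subset of $X$. So multiplication by $f(v)$ identifies $X^+$ with
$X^-$, and multiplication by $f(u)$ fixes both. It follows that
$\mu\leq\cg(u,v)$ and $(u,v)\notin(0:\mu)$. Thus $\m S_X$ is subdirectly
irreducible with monolith $\mu=(0:\mu)$, which has $2^{|X|}$ classes. For finite
sets $X$ of different sizes, the algebras $\m S_X\in\HSP(\m M)$ are pairwise
dissimilar.
\end{exmp}

The next construction makes examples idempotent. Fix a variety with a WNU term
$w$ and without nullary operations. For a member $\m B$, let $\m B^*$ have
universe $B\cup\{*\}$ and the following operations.
\begin{itemize}
\item
The operation $w$, extended so that its value is $*$ when some argument is $*$.
\item
The operation $h(x,y)$, which is $x$ if $y\in B$ and $*$ if $y=*$.
\item
For each basic operation $f$ of $\m B$, an operation $f^*(y,x_1,\ldots,x_k)$.
Its value is $*$ if some $x_i=*$. Otherwise its value is $f(\tup x)$ if $y=*$,
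and $x_1$ if $y\in B$.
\end{itemize}
For $\theta\in\Con(\m B)$, let $\theta^*=\theta\cup\{(*,*)\}$.

\begin{appprp} \label{prp:idem}
$\m B^*$ is idempotent and has a WNU term. If $\m B\in\HSP(\m A)$, then
$\m B^*\in\HSP(\m A^*)$. If $\m B$ is subdirectly irreducible with monolith
$\mu$, then $\m B^*$ is subdirectly irreducible with monolith $\mu^*$, and
$(0:\mu^*)=(0:\mu)^*$.
\end{appprp}

\begin{proof}
The first claim is clear. If $\m B\leq\m A^X$ with $X\ne\varnothing$, then
adjoining the constant tuple $*$ embeds $\m B^*$ in $(\m A^*)^X$. Surjective
homomorphisms extend by fixing $*$. This proves the second claim.

Each $\theta^*$ is a congruence. Because of $h$, a congruence which identifies
$*$ with another element is total. Every polynomial of $\m B$ is the restriction
of a polynomial of $\m B^*$, so every other congruence has the form $\theta^*$.
Hence $\mu^*$ is the monolith.

Once it is specified which variables are $*$, a term of $\m B^*$ is either
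constantly $*$ or a term operation of $\m B$ in the other variables. This gives
$(0:\mu)^*\leq(0:\mu^*)$. The operation $h$ shows that $(0:\mu^*)$ is not total,
so it equals some $\theta^*$. Applying \eqref{eq:cent} to the polynomials of
$\m B$ gives $\theta\leq(0:\mu)$.
\end{proof}

By Example~\ref{ex:three} and Proposition~\ref{prp:idem}, the four-element
idempotent algebra $\m M^*$ is also a counterexample to Problem~1 of
\cite{similar}.

Problem~2 of \cite{similar} concerns a finite idempotent subdirectly irreducible
algebra with abelian monolith $\mu$ in a Taylor variety. It asks whether all
$\mu$-classes with more than one element, inside a single class of $(0:\mu)$,
must have the same size. The answer is no.

\begin{exmp}
Apply the recipe of \cite[Appendix 2]{similar} to the two-element field and a
single space of dimension two, with one further subspace of dimension one. It
produces a subdirectly irreducible algebra $\m B$ of size six, in a variety with
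a weak difference term. Its monolith $\mu$ is abelian, has classes of sizes $4$
and $2$, and satisfies $(0:\mu)=1$. By Proposition~\ref{prp:idem}, $\m B^*$ is a
subdirectly irreducible idempotent Taylor algebra of size seven with abelian
monolith $\mu^*$. The set $B$ is a class of $(0:\mu^*)$, and it contains
$\mu^*$-classes of sizes $4$ and $2$.
\end{exmp}

\end{document}
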